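# Recognizing Focusing Solutions: A Proof by Quotients and Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ontology focusing derives the schema of a knowledge-enriched database from an ontology. Its basic decision problem asks whether a proposed configuration is a focusing solution. Gogacz et al. showed that this problem is 2ExpTime-complete in three settings between $\mathcal{ALCO}$ and $\mathcal{ALCHOI}$, and undecidable for $\mathcal{ELI}_\bot$ when roles may be closed and predicates fixed. We give an elementary proof of this theorem. The upper bounds rest on two operations on models, taking a quotient and taking a cover, and the only imported algorithm is the ExpTime satisfiability test. Undecidability needs four schemes of inclusions and no inverse roles.

## 1 Introduction

An application built on a general-purpose ontology usually knows more than the ontology does. Some of its tables are complete, and much of the vocabulary does not concern it. In the focusing framework of Gogacz et al. [1], the designer records this by declaring predicates *closed* or *fixed*, and lists the queries whose answers must be unambiguous. Such a configuration is a *focusing solution* if it meets two requirements.

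**Consistency.** Fixing must not rule out a database that was consistent without it.

**Determinacy.** All intended models of a database must agree on the listed queries.

Recognizing focusing solutions is the main problem of [1], and Theorem 2 of that paper gives its complexity. The proof there treats the two requirements with different tools. Consistency goes through a nullability problem and an NP algorithm for closed predicates [2]. Determinacy goes through query entailment with some predicates finite, and relies on finite controllability and on an automata-based entailment algorithm [3]. Undecidability comes from nineteen schemes of inclusions that simulate a Turing machine. That simulation is carried out for infinite databases, and the finite case is left to the reader.

We prove the whole theorem with fewer tools. Both requirements are handled by the same two steps: collapse a model by identifying elements of equal type, then expand a small model to a cover. For consistency, the cover restores the original database. For determinacy, it removes short cycles. Each requirement thereby becomes a list of ordinary satisfiability tests, and no result about query entailment or closed predicates is needed for the upper bounds. For undecidability, a single test checks both that the database is a grid and that it is tiled, and it works for finite databases directly.

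The individual constructions are classical, and several steps are retained from [1]. Section 4 says where each comes from.

## 2 General Framework

We recall the definitions of [1].

### 2.1 What is a focusing solution?

Fix a countably infinite set of constants. An *instance* $\mathcal J$ is a set of atoms over these constants, and its *active domain* $\mathsf{adom}(\mathcal J)$ consists of the constants that occur in it. A *database over* a signature $\Sigma$ is a finite instance whose predicates belong to $\Sigma$. Models of an ontology are instances and may be infinite. We write $q(\mathcal J)$ for the answers to a query $q$ in $\mathcal J$, and $\mathsf{cert}(\mathcal O,q)$ for the tuples that are answers in every model of the ontology $\mathcal O$.

**Definition 1 (Intended models).** A *configuration* $\mathcal F=(\Sigma,Q_{\sf CL},Q_{\sf FIX},Q_{\sf DET})$ consists of a signature and of sets of closed, fixed, and determined queries. For a database $\mathcal I$ over $\Sigma$:

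- $\mathsf{CL}(\mathcal O,\mathcal I)$ is the set of models $\mathcal J\supseteq\mathcal I$ of $\mathcal O$ with $q(\mathcal J)=q(\mathcal I)$ for all $q\in Q_{\sf CL}$;
- $\mathsf{MOD}(\mathcal O,\mathcal F,\mathcal I)$ is the set of $\mathcal J\in\mathsf{CL}(\mathcal O,\mathcal I)$ with $q(\mathcal J)=\mathsf{cert}(\mathcal O,q)$ for all $q\in Q_{\sf FIX}$. These are the *intended models* of $\mathcal I$.

**Definition 2 (Focusing).** $\mathcal F$ is a *focusing solution* for $\mathcal O$ if every database $\mathcal I$ over $\Sigma$ satisfies the following.

- **(F1)** If $\mathsf{CL}(\mathcal O,\mathcal I)\ne\emptyset$, then $\mathcal I$ has an intended model.
- **(F2)** Any two intended models of $\mathcal I$ give the same answers to each $q\in Q_{\sf DET}$.

### 2.2 What is to be decided?

The problem has four parameters: the languages of the ontology and of the closed, fixed, and determined queries. The parameter $\emptyset$ means that there are no queries of that kind.

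> $\mathsf{FOCUS}(\mathcal L_{\sf TH},\mathcal L_{\sf CL},\mathcal L_{\sf FIX},\mathcal L_{\sf DET})$
>
> *Input:* An ontology $\mathcal O$ and a configuration $\mathcal F$ in these languages.
>
> *Question:* Do (F1) and (F2) hold for all databases over $\Sigma$?

## 3 Concrete problems

### 3.1 Ontology and Query Languages

**Description logics.** Predicates are unary *concept names* and binary *role names*. A *role* $p$ is a role name $r$ or its inverse $r^-$. The concepts of $\mathcal{ALCHOI}$ are built from concept names, $\top$, $\bot$ and nominals $\{c\}$ using $\neg$, $\sqcap$, $\sqcup$ and $\exists p.C$. We read $\forall p.C$ as $\neg\exists p.\neg C$. An ontology is a finite set of concept inclusions and role inclusions.

$\mathcal{ALCO}$ has neither inverses nor role inclusions. $\mathcal{ELI}_\bot$ has only concept inclusions, built from concept names, $\top$, $\bot$, $\sqcap$ and $\exists p.C$. In an instance, constants denote themselves, and $\top$ and $\neg$ refer to the active domain.

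We also use the customary semantics with an explicit domain. Let $N$ be a finite nonempty set of *named* constants that includes those of the ontology and queries at hand. An *interpretation* $\mathcal M$ is an instance over the predicates at hand together with a domain $\Delta^{\mathcal M}\supseteq\mathsf{adom}(\mathcal M)\cup N$, to which $\top$ and $\neg$ now refer. Unnamed elements can be renamed freely, and homomorphisms fix $N$.

Nominals let an ontology assert atoms, by $\{c\}\sqsubseteq A$ and $\{c\}\sqsubseteq\exists r.\{d\}$. They also let it *confine* a predicate to a finite set $F$ of tuples. For a concept name $A$, use $A\sqsubseteq\bigsqcup_{c\in F}\{c\}$. For a role name $r$, use
$$\exists r.\top\sqsubseteq\bigsqcup_{(c,d)\in F}\{c\}\qquad\text{and}\qquad\{c\}\sqsubseteq\forall r.\bigsqcup_{d:\,(c,d)\in F}\{d\}\quad\text{for each first component }c.$$

**Queries.** $\mathcal{CQ}$ is the class of conjunctive queries (CQs), which may contain constants. $\mathcal{AQ}$ consists of the queries $A(x)$ and $r(x,y)$, which we identify with their predicates. $\mathcal{IQ}$ consists of the queries $A(x)$.

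**Imported results.** We use three. The first two concern interpretations.

**Fact 1** ([4]). *Satisfiability of $\mathcal{ALCHOI}$ ontologies is in ExpTime.*

**Fact 2** ([5]). *Deciding whether a Boolean CQ holds in all models of an $\mathcal{ALCO}$ ontology is 2ExpTime-hard.*

**Fact 3** ([6]; see [7, Theorem 3.1.7]). *Given a finite set $T$ and $H,V\subseteq T\times T$, it is undecidable whether there is a periodic tiling: a map $\tau:\mathbb Z_k\times\mathbb Z_\ell\to T$, for some $k,\ell\ge1$, with $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$.*

Fact 1 is the usual type elimination, run once for each choice of types for the named constants. Fact 2 is also the source of the lower bound in [1]. Fact 3 is only a convenience, and Appendix A replaces it by the halting problem.

### 3.2 Quotients and covers

In this subsection and the next, $\mathcal O$ is an $\mathcal{ALCHOI}$ ontology and models are interpretations.

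List the subconcepts of $\mathcal O$ and the nominals $\{c\}$ with $c\in N$, and let $m$ be their number. The *type* of an element is the set of listed concepts to which it belongs. A named element is alone in its type.

**Lemma 1 (Quotients).** *Let $\mathcal J$ be a model of $\mathcal O$, and let $f$ send each element to a fixed representative of its type. Then the image $f(\mathcal J)$ is a model of $\mathcal O$ with at most $2^m$ elements.*

*Proof.* Images preserve role inclusions. For concept inclusions, we show by induction that $a\in C^{\mathcal J}$ iff $f(a)\in C^{f(\mathcal J)}$ for every listed $C$. The only case that is not immediate is $f(a)\in(\exists p.C)^{f(\mathcal J)}$. The witnessing edge is the image of an edge $p(a',b)$ of $\mathcal J$ with $f(a')=f(a)$, and $b\in C^{\mathcal J}$ by induction. So $a'$ satisfies $\exists p.C$ in $\mathcal J$, and so does $a$, which has the same type. ∎

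Now let $\mathcal M$ be an interpretation, and let $g:\Delta\to\Delta^{\mathcal M}$ be a surjection with $g^{-1}(c)=\{c\}$ for all $c\in N$. The *pullback* $g^*\mathcal M$ has domain $\Delta$ and contains every atom whose image under $g$ lies in $\mathcal M$. A *cover* of $\mathcal M$ is obtained from $g^*\mathcal M$ by deleting role atoms in such a way that edges still lift. That is, whenever $p(g(a),b)$ holds in $\mathcal M$ for a role $p$, the cover has an edge $p(a,b')$ with $g(b')=b$.

**Lemma 2 (Covers).** *If $\mathcal M$ is a model of $\mathcal O$, then so is $g^*\mathcal M$, and so is every cover that satisfies the role inclusions of $\mathcal O$.*

*Proof.* For a cover $\mathcal J$, induction on $C$ gives $a\in C^{\mathcal J}$ iff $g(a)\in C^{\mathcal M}$. In the step for $\exists p.C$, one direction holds because $g$ preserves edges, and the other because edges lift. Hence $\mathcal J$ satisfies the concept inclusions. The pullback is a cover because $g$ is onto, and it inherits the role inclusions from $\mathcal M$. ∎

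### 3.3 Finite countermodels

The next statement is known, and [1] uses it without proof. We derive it from the two lemmas.

**Proposition 1.** *Given $\mathcal O$ and a Boolean CQ $q$, one can decide in doubly exponential time whether $\mathcal O$ has a model in which $q$ is false. If it has one, it has a finite one.*

*Proof.* Let $q$ have $n$ variables. We may assume that its predicates occur in $\mathcal O$. For an instance $\mathcal P$, let $\mathcal P^+$ be its closure under the role inclusions of $\mathcal O$. The *graph* of $\mathcal P$ has the unnamed elements as vertices and one undirected edge for each role atom between them. Loops and parallel edges count as cycles.

Call $\mathcal P$ an *obstruction* if it has at most $n$ unnamed elements, its graph is a forest, and $q$ holds in $\mathcal P^+$. Up to renaming there are exponentially many obstructions, and they can be listed in exponential time. Consider the condition

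$(*)$ $\mathcal O$ has a model to which no obstruction maps homomorphically.

A model that falsifies $q$ witnesses $(*)$, because a homomorphism from $\mathcal P$ to a model is also a homomorphism from $\mathcal P^+$. It remains to decide $(*)$ and to derive a finite countermodel from it.

*Deciding $(*)$.* Given an obstruction $\mathcal P$, root each tree of its graph. For a vertex $x$, let $C_x$ be the conjunction of

- $A$, for each atom $A(x)$;
- $\exists p.\{c\}$, for each edge $p(x,c)$ with $c\in N$;
- $\exists p.C_y$, for each edge $p(x,y)$ to a child $y$.

Let $C_1,\dots,C_k$ be the concepts of the roots, together with $\{c\}\sqcap A$ or $\{c\}\sqcap\exists r.\{d\}$ for each atom $A(c)$ or $r(c,d)$ of $\mathcal P$ over $N$. Then $\mathcal P$ maps to an interpretation iff all $C_i$ are nonempty in it.

Choose $o\in N$ and a fresh role name $u$. Extend $\mathcal O$ by $\top\sqsubseteq\exists u^-.\{o\}$ and, for each obstruction, by
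$$\exists u.C_1\sqcap\dots\sqcap\exists u.C_k\sqsubseteq\bot .$$
Since $u$ leads from $o$ to every element, the models of this ontology are, apart from $u$, exactly the witnesses of $(*)$. The ontology has exponential size, so Fact 1 decides $(*)$ in doubly exponential time. Moreover, by Lemma 1, if $(*)$ holds then it has a finite witness $\mathcal M$.

*Removing short cycles.* Let $U=\Delta^{\mathcal M}\setminus N$, and let $E$ be the set of role atoms of $\mathcal M$ with both arguments in $U$. Take a finite group $G$, with a generator for each $e\in E$, in which no nonempty reduced word of length at most $n$ equals $1$. To obtain one, let $B$ be the set of reduced words of length at most $n$ in the free group on $E$. Right multiplication by $e$ is a partial injection of $B$, which we extend to a permutation. In the group these permutations generate, each $w\in B$ sends the empty word to $w$.

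Let $g:N\cup(U\times G)\to\Delta^{\mathcal M}$ be the projection. Obtain $\mathcal L$ from $g^*\mathcal M$ by keeping, among the role atoms between unnamed elements, only
$$r\big((a,\gamma),(b,\gamma e)\big)\qquad\text{for }e=r(a,b)\in E,\ \gamma\in G .$$
Label this atom by $e$. Edges lift in both directions, so $\mathcal L$ is a cover. Since $\mathcal L\subseteq\mathcal L^+\subseteq g^*\mathcal M$, so is $\mathcal L^+$. By Lemma 2, $\mathcal L^+$ is a finite model of $\mathcal O$.

In the graph of $\mathcal L$, each vertex has at most one outgoing and one incoming edge with a given label. A cycle therefore spells a nonempty reduced word that equals $1$ in $G$, so its length exceeds $n$.

Suppose that $q$ had a match in $\mathcal L^+$. Let $\mathcal P$ be the part of $\mathcal L$ induced by $N$ and the at most $n$ unnamed elements of the match. Role inclusions act on each pair of elements separately, so $q$ holds in $\mathcal P^+$. The graph of $\mathcal P$ is too small to contain a cycle. Thus $\mathcal P$ is an obstruction, and $g$ maps it to $\mathcal M$, a contradiction. So $q$ is false in $\mathcal L^+$. ∎

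### 3.4 Recognizing focusing solutions

We can now prove the theorem of Gogacz et al.

**Theorem 1** ([1, Theorem 2]). *Each of*
$$\mathsf{FOCUS}(\mathcal{ALCHOI},\mathcal{IQ},\mathcal{AQ},\mathcal{CQ}),\quad\mathsf{FOCUS}(\mathcal{ALCHOI},\mathcal{AQ},\emptyset,\mathcal{CQ}),\quad\mathsf{FOCUS}(\mathcal{ALCO},\emptyset,\emptyset,\mathcal{CQ})$$
*is 2ExpTime-complete. The problem $\mathsf{FOCUS}(\mathcal{ELI}_\bot,\mathcal{AQ},\mathcal{AQ},\emptyset)$ is undecidable.*

*Proof.* The third problem is a special case of the first two. So we need upper bounds for the first two and a lower bound for the third.

**Preparing the ontology.** We first pass from active domains to explicit ones. Take a fresh concept name $D$, and replace $\top$ by $D$ and each $\neg C$ by $D\sqcap\neg C$ throughout $\mathcal O$. Add $A\sqsubseteq D$ and $\exists p.\top\sqsubseteq D$ for all concept names $A$ and roles $p$ over the predicates of the input.

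A model of the old ontology, with $D$ interpreted as its active domain, is a model of the new one over any domain. Conversely, a model of the new ontology has active domain $D$, and its atoms form a model of the old one. Atoms over the input predicates are unchanged, so (F1) and (F2) are unaffected. We keep the name $\mathcal O$. Its models are now interpretations, and their domains can be enlarged at will.

If $\mathcal O$ is unsatisfiable, we accept. Otherwise it has a finite model, which can be renamed to avoid any given unnamed constant. So for a fixed predicate $P$, the tuples of $\mathsf{cert}(\mathcal O,P)$ consist of named constants, and polynomially many satisfiability tests find them. Let $\mathcal O_{\sf FIX}$ extend $\mathcal O$ by confining each fixed $P$ to $\mathsf{cert}(\mathcal O,P)$. Every model contains the certain answers, so
$$\mathsf{MOD}(\mathcal O,\mathcal F,\mathcal I)=\mathsf{CL}(\mathcal O_{\sf FIX},\mathcal I).$$

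**Deciding (F1).** In the second problem nothing is fixed, so (F1) holds trivially. In the first problem only concept names are closed. We claim that it then suffices to check (F1) on databases with at most $2^m$ constants.

Assume that (F1) holds for these. Let $\mathcal I$ be any database over $\Sigma$, let $\mathcal J\in\mathsf{CL}(\mathcal O,\mathcal I)$, and let $f$ be the map of Lemma 1. Then $f(\mathcal J)\in\mathsf{CL}(\mathcal O,f(\mathcal I))$, and $f(\mathcal I)$ is small. So there is $\mathcal M\in\mathsf{CL}(\mathcal O_{\sf FIX},f(\mathcal I))$.

Put $R=\Delta^{\mathcal M}\setminus\mathsf{adom}(f(\mathcal I))$. After renaming its unnamed elements, $R$ is disjoint from $\mathsf{adom}(\mathcal I)$. Let $g$ be $f$ on $\mathsf{adom}(\mathcal I)$ and the identity on $R$. Then $g^*\mathcal M$ contains $\mathcal I$, and by Lemma 2 it is a model of $\mathcal O_{\sf FIX}$.

Suppose that $A$ is closed and $A(a)\in g^*\mathcal M$. Then $A(g(a))$ lies in $\mathcal M$, and hence in $f(\mathcal I)$. So $a\notin R$, and $f(a)=f(b)$ for some $A(b)\in\mathcal I$. As $a$ and $b$ have the same type in $\mathcal J$, the atom $A(a)$ lies in $\mathcal J$, and hence in $\mathcal I$. Thus $g^*\mathcal M$ is an intended model of $\mathcal I$, which proves the claim.

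Up to renaming, there are doubly exponentially many small databases $\mathcal I$. To test whether $\mathsf{CL}(\mathcal O,\mathcal I)$ or $\mathsf{CL}(\mathcal O_{\sf FIX},\mathcal I)$ is nonempty, assert the atoms of $\mathcal I$, confine each closed predicate to its extension in $\mathcal I$, and apply Fact 1. These ontologies have exponential size, so the total time is doubly exponential.

**Deciding (F2).** Here roles may be closed as well. Extend $\mathcal O_{\sf FIX}$ by confining each closed predicate outside $\Sigma$ to $\emptyset$. Let $\mathcal O_2$ be the union of the result with a copy in which every non-closed predicate, including $D$, is primed. Write $q'$ for the corresponding copy of a query $q$. We claim that (F2) fails iff there are $q(\bar x)\in Q_{\sf DET}$ and a substitution $\pi$ of constants for the variables of $q$ such that

$(**)$ $\mathcal O_2$, together with the atoms of $\pi(q)$, has a model in which $q'(\pi\bar x)$ is false.

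Suppose that $\mathcal J_1,\mathcal J_2$ are intended models of one database and that $\pi$ is a match of $q$ in $\mathcal J_1$ with $\pi\bar x\notin q(\mathcal J_2)$. Give the two models a common domain. They have the same closed atoms, all over $\Sigma$. So the union of $\mathcal J_1$ with the primed copy of $\mathcal J_2$ witnesses $(**)$.

Conversely, if $(**)$ holds, Proposition 1 gives a finite witness. Its closed atoms form a database over $\Sigma$. Its unprimed and primed halves are intended models of this database that disagree on $\pi\bar x$.

Up to renaming there are exponentially many $\pi$, and Proposition 1 decides each case in doubly exponential time. This completes the upper bounds.

**The lower bound.** This step follows [1]. Take $\mathcal O$ and $q$ as in Fact 2. We may assume that $q$ has no constants: replace each constant $c$ by a variable in a fresh concept name defined to be $\{c\}$. Take a fresh concept name $W$, and let $\mathcal O'$ consist of
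$$W\sqcap C\sqsubseteq C'\quad(C\sqsubseteq C'\in\mathcal O),\qquad\{c\}\sqsubseteq W\quad(c\in N),\qquad W\sqsubseteq\forall r.W\quad(r\text{ occurring in }\mathcal O).$$
As there are no inverses, the restriction of any model of $\mathcal O'$ to $W$ is a model of $\mathcal O$. So if $\mathcal O$ entails $q$, then $q$ holds in all models of $\mathcal O'$.

Otherwise, take a countermodel and let $W$ be its domain. This is a model of $\mathcal O'$ that falsifies $q$. Adding a disjoint copy of the atoms of $q$ gives a model of $\mathcal O'$ that satisfies $q$. Hence $(\emptyset,\emptyset,\emptyset,\{q\})$ is a focusing solution for $\mathcal O'$ iff $\mathcal O$ entails $q$.

**Undecidability.** Given $(T,H,V)$, let $\mathcal O$ consist of
$$\begin{aligned}
\top&\sqsubseteq\exists h.\top\sqcap\exists v.\top\sqcap\exists u.(\exists h.\exists v.X\sqcap\exists v.\exists h.Y), &&&&(1)\\
X\sqcap Y\sqcap A_t&\sqsubseteq Z &&\text{for }t\in T, &&(2)\\
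A_s\sqcap\exists h.A_t&\sqsubseteq\bot &&\text{for }(s,t)\notin H, &&(3)\\
A_s\sqcap\exists v.A_t&\sqsubseteq\bot &&\text{for }(s,t)\notin V. &&(4)
\end{aligned}$$
Put $\Sigma=Q_{\sf CL}=\{h,v\}\cup\{A_t:t\in T\}$, $Q_{\sf FIX}=\{Z\}$ and $Q_{\sf DET}=\emptyset$. The empty instance is a model, so fixing $Z$ makes it empty. By Fact 3, it suffices to show that (F1) fails iff there is a periodic tiling.

Given a periodic tiling, let $\mathcal I$ be its torus, with horizontal edges $h$, vertical edges $v$, and tiles recorded by the $A_t$. Making $u,X,Y,Z$ full on the torus gives a member of $\mathsf{CL}(\mathcal O,\mathcal I)$. In every member, (1) provides a point whose $hv$-path ends in $X$ and whose $vh$-path ends in $Y$. As $h$ and $v$ are closed, both paths run in the torus and end in the same tiled cell. By (2), $Z$ is nonempty. So $\mathcal I$ violates (F1).

Conversely, let $\mathcal I$ violate (F1). It is nonempty, since $\emptyset$ is an intended model of itself. Being the closed part of a model, $\mathcal I$ satisfies (3) and (4), and for each $a\in\mathsf{adom}(\mathcal I)$ we can choose an $h$-successor $\eta a$ and a $v$-successor $\nu a$ in $\mathcal I$. For a given $a$, extend $\mathcal I$ by
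$$X(\nu\eta a),\qquad Y(\eta\nu a),\qquad u(d,a)\ \text{ for all }d\in\mathsf{adom}(\mathcal I).$$
The result satisfies (1), (3) and (4), adds no closed atom, and leaves $Z$ empty. Since $\mathcal I$ has no intended model, it must violate (2). Hence $\nu\eta a=\eta\nu a$, and this element lies in some $A_t$. Choose one such tile for each element of this form.

So $\eta$ and $\nu$ are commuting maps of a finite set. Choose $k\ge1$ with $\eta^{2k}=\eta^k$ and $\nu^{2k}=\nu^k$, and any $a_0\in\mathsf{adom}(\mathcal I)$. For $0\le i,j<k$, let $\tau(i,j)$ be the tile of $\eta^{k+i}\nu^{k+j}a_0$. Applying $\eta$ or $\nu$ increases $i$ or $j$ by one modulo $k$. By (3) and (4), $\tau$ is a periodic tiling. ∎

## 4 Related Work

**Focusing.** The closest work is [1]. From it we keep the collapse and re-expansion of a database in (F1), the doubled signature in (F2), the lower bound, and the use of flags $X,Y,Z$ to test a square. The first of these is related to the treatment of query emptiness in [8]. We dispense with the reduction to a single fixed query, the NP algorithm, the mixed entailment problem and the machine simulation. We add one small repair: in (F2), closed predicates outside $\Sigma$ have to be declared empty before the signature is doubled.

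**Finite controllability.** The time bound in Proposition 1 follows from [3]. Finite controllability was proved for the guarded fragment by Bárány, Gottlob and Otto [9], and again for $\mathcal{ALCOI}$, by coloured blocking, in [10].

Our proof follows the plan of [9]: replace the query by acyclic ones, then pass to a cover. On binary signatures, the hypergraph covers of [9] can be replaced by Otto's product with a group of large girth [11], and the group is obtained by a standard construction [12]. Writing trees as concepts is the rolling-up technique [13], and the role $u$ is the spy-point trick [14]. Locally acyclic models serve a similar purpose for other description logics in [15, 16]. For a logic without finite controllability, containment with closed predicates needs much more work [17].

**Tilings and closed predicates.** Benedikt et al. [18] obtain undecidability by letting visible relations describe a candidate tiling and hidden relations challenge it. Our reduction has the same shape. Inclusion (2) merges the challenges "this square is open" and "this corner has no tile", so no disjunction is needed to choose between them.

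## 5 Discussion

The proof shows where the boundary of decidability lies. The test for (F2) allows closed roles and fixed predicates together, so undecidability is due to (F1) alone. The argument for (F1) breaks at one point when roles are closed: the pullback may add closed edges to the database. The reduction shows that this cannot be repaired, even without inverse roles.

We have addressed only the recognition theorem. Our test for (F1) runs in doubly exponential time, which is all the theorem requires. It does not recover the sharper $\text{coNExpTime}^{\text{NP}}$ bound that [1] proves for nullability as a separate problem.

## References

1. T. Gogacz, V. Gutiérrez-Basulto, Y. Ibáñez-García, F. Murlak, M. Ortiz, M. Šimkus. Ontology focusing: Knowledge-enriched databases on demand. arXiv:1904.00195, 2019. Conference version in ECAI 2020. We refer to the arXiv version.
2. C. Lutz, İ. Seylan, F. Wolter. Ontology-mediated queries with closed predicates. IJCAI 2015.
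3. D. Calvanese, T. Eiter, M. Ortiz. Regular path queries in expressive description logics with nominals. IJCAI 2009.
4. J. Hladik. A tableau system for the description logic SHIO. IJCAR Doctoral Programme, 2004.
5. N. Ngo, M. Ortiz, M. Šimkus. Closed predicates in description logics: Results on combined complexity. KR 2016.
6. Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13, 1972.
7. E. Börger, E. Grädel, Yu. Gurevich. *The Classical Decision Problem.* Springer, 1997.
8. F. Baader, M. Bienvenu, C. Lutz, F. Wolter. Query and predicate emptiness in ontology-based data access. *JAIR* 56, 2016.
9. V. Bárány, G. Gottlob, M. Otto. Querying the guarded fragment. *LMCS* 10(2:3), 2014.
10. T. Gogacz, Y. Ibáñez-García, F. Murlak. Finite query answering in expressive description logics with transitive roles. KR 2018.
11. M. Otto. Modal and guarded characterisation theorems over finite transition systems. LICS 2002.
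12. N. Biggs. Cubic graphs with large girth. *Ann. New York Acad. Sci.* 555, 1989.
13. I. Horrocks, S. Tessaris. A conjunctive query language for description logic ABoxes. AAAI 2000.
14. P. Blackburn, J. Seligman. Hybrid languages. *J. Logic Lang. Inform.* 4, 1995.
15. F. Baader, B. Bednarczyk, S. Rudolph. Satisfiability and query answering in description logics with global and local cardinality constraints. arXiv:2002.06072, 2020.
16. B. Bednarczyk. Lutz's spoiler technique revisited. arXiv:2108.05680, 2021.
17. T. Gogacz, F. Murlak, M. Przybyłko, A. Rogova, M. Skrzypczak. Partially finite model reasoning in description logics. arXiv:2604.25549, 2026.
18. M. Benedikt, P. Bourhis, B. ten Cate, G. Puppis, M. Vanden Boom. Inference from visible information and background knowledge. arXiv:1509.01683.

## A Undecidability without Fact 3

The reduction in Section 3.4 can start from the halting problem instead, at the cost of using inverse roles.

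Let $M$ be a deterministic Turing machine with a one-way infinite tape, started on empty input. By making it count its steps, we may assume that it never repeats a configuration while running. Write its $j$-th configuration as a row $\tau(0,j)\,\tau(1,j)\cdots$ over a finite alphabet, repeating the last row if $M$ halts. In the usual encoding, each row begins with a marker $\#$, row $0$ is $\#\,s\,b\,b\cdots$ with $b$ the blank, and
$$\tau(i+1,j+1)=\lambda\big(\tau(i,j),\tau(i+1,j),\tau(i+2,j)\big)$$
for a function $\lambda$ read off from $M$. Keep (1), and replace (2)–(4) by
$$\begin{gathered}
X\sqcap Y\sqsubseteq Z,\qquad\top\sqsubseteq\exists u.S,\qquad A_\alpha\sqcap A_\beta\sqsubseteq\bot\quad(\alpha\ne\beta),\\
S\sqsubseteq A_\#,\qquad\exists v^-.A_\#\sqsubseteq A_\#,\qquad\exists h^-.S\sqsubseteq A_s\sqcap B,\qquad\exists h^-.B\sqsubseteq A_b\sqcap B,\\
\exists v^-.(\exists h^-.A_\alpha\sqcap A_\beta\sqcap\exists h.A_\gamma)\sqsubseteq A_{\lambda(\alpha,\beta,\gamma)}.
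\end{gathered}$$
Let $\Sigma=Q_{\sf CL}$ consist of $h,v,S,B$ and the $A_\alpha$, and fix $Z$.

Suppose that $M$ halts. Choose $k$ so that it halts before step $k$ and all columns from $k-1$ on are blank. Take the grid $\{0,\dots,k\}^2$, where $h$ and $v$ increase a coordinate but leave the value $k$ unchanged. Label it by $\tau$, with $S$ at the origin and $B$ on the rest of row $0$. This database satisfies the inclusions between closed predicates, and all its squares close. Like the torus, it violates (F1).

Conversely, let $\mathcal I$ violate (F1). It is nonempty, so it contains an atom $S(a_0)$. The argument of Section 3.4, with the atoms $u(d,a_0)$ added to each extension, shows that $\eta$ and $\nu$ commute. By induction on $j$, the element $\eta^i\nu^ja_0$ lies in $A_{\tau(i,j)}$ for all $i$. Since $\mathcal I$ is finite, $\nu^ja_0=\nu^{j'}a_0$ for some $j<j'$. The $A_\alpha$ are disjoint, so rows $j$ and $j'$ coincide. Hence $M$ halts. ∎
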